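\documentclass[12pt, a4paper]{article}

\usepackage{amsmath, amsthm, amssymb, amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\gd}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\gm}{\gamma}
\newcommand{\gk}{\kappa}
\newcommand{\gs}{\sigma}
\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title{On First Passage Densities for Markov Processes and Moving Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a condition under which the first time that a Markov process enters a moving set has a density. It applies to every time-homogeneous strong Markov process with transition densities, and involves no smoothness, ellipticity or symmetry. The condition is a square Dini bound on the time the process needs to cross the local oscillation of the set, and the density is expressed through the non-crossing probabilities of the bridges of the process. We also prove a converse. In particular, for any uniformly elliptic diffusion in $\R^d$ with bounded measurable coefficients, the passage times of a coordinate over all boundaries with modulus of continuity $\omega$ have densities if and only if $\int_0^1 \omega(h)^2h^{-2}dh<\infty$. If the integral diverges, one of these boundaries has a purely singular passage time. This threshold was found for the Brownian motion by Lewis and Silver. The main tool is an entropy inequality for families of stopping times.
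\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $(X_s, s\ge0)$ be a Markov process and let $\tau$ be the first time it reaches a boundary that moves with time. Much of what is known about $\tau$, including the representations of Durbin \cite{Durbin} and of Borovkov and Downes \cite{BD}, is stated in terms of its density. That density need not exist, even for the Brownian motion and a boundary that is H\"older continuous with exponent $1/2$, see \cite{KW}. The known proofs of its existence either reduce the problem to the Brownian case or use regularity of the coefficients or of the transition function. Our main result is a single sufficient condition which uses neither, and which is valid for all time-homogeneous Markov processes with transition densities.

Throughout, $(X_s)$ is a time-homogeneous strong Markov process with right-continuous paths in a separable metric space $E$, and $(\cF_s)$ is its usual augmented filtration. If the process can be killed, the cemetery is an isolated point of $E$. A \emph{moving set} is a family $(K_t, t\ge0)$ of subsets of $E$ such that $\{(t,z): z\in K_t\}$ is closed, and
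\begin{equation}
\label{eq:tau}
\tau := \inf\{t\ge0 : X_t\in K_t\}.
\end{equation}
The classical problem corresponds to $E=\R$ and $K_t=[g(t),\infty)$.

Suppose that the process has just reached $K_t$. We measure the roughness of the motion at the scale $h$ by the further time the process needs to reach a point that stays in the moving set during the whole of $[t-h,t+h]$. Theorem~\ref{th:main} states that $\tau$ has a density if the truncated mean of this delay, as a fraction of $h$, is square summable over the dyadic scales. It also gives a formula for the density, which extends the one in \cite{BD}. We deduce the theorem from an inequality for arbitrary families of stopping times (Theorem~\ref{th:entropy}), in which there is no Markov property at all.

The square in this condition cannot be improved. For a broad class of processes we show that, whenever a modulus of continuity fails the condition, some boundary with that modulus has a singular passage time (Theorem~\ref{th:sharp}). This determines the exact threshold for each uniformly elliptic diffusion with bounded measurable coefficients, in any dimension (Corollary~\ref{cor:diff}), and for each spectrally negative stable process of index greater than one.

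Section~\ref{sec:main} states the results and compares them with earlier work. The three theorems are proved in Sections~\ref{sec:proof1}, \ref{sec:proof2} and~\ref{sec:proof3}. In Section~\ref{sec:examples} we apply them to general one-dimensional diffusions, to L\'evy processes and to moving domains with rough boundaries.

\section{Main Results}
\label{sec:main}

We write $\Pr_z$ and $\Exp_z$ for probability and expectation when $X_0=z$, and $|A|$ for the Lebesgue measure of $A\subset\R$. For a closed set $B\subset E$, let $T(B):=\inf\{s\ge0: X_s\in B\}$. The starting point $x$ is fixed, and we assume that there is a $\gs$-finite measure $m$ on $E$ such that
\begin{equation}
\label{eq:dens}
\Pr_x(X_t\in dz)=p(t,x,z)\,m(dz)\qquad\text{for almost all } t>0.
\end{equation}
No bounds or regularity are required of $p$. Given a moving set and $0\le a<b<\infty$, put, for $h>0$,
\begin{equation}
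\label{eq:eps}
K_{t,h}:=\bigcap_{s\ge0,\ |s-t|\le h}K_s,\qquad
\ep(h):=\frac1h\,\sup_{a\le t\le b}\ \sup_{z\in K_t}\ \Exp_z\big[T(K_{t,h})\wedge h\big].
\end{equation}
Note that $\ep\le1$, that $h\ep(h)$ is non-decreasing, and that $\ep$ is defined through hitting times of sets that do not move.

\begin{thm}
\label{th:main}
Suppose that \eqref{eq:dens} holds and that
\begin{equation}
\label{eq:dini}
\int_0^1\ep(h)^2\,\frac{dh}{h}<\infty.
\end{equation}
Then, under $\Pr_x$, the time $\tau$ has a density $p_\tau$ on $(a,b)$. For almost all $t\in(a,b)$,
\begin{equation}
\label{eq:formula}
p_\tau(t)=\lim_{h\downarrow0}\frac1h\int_E\Pr_x(\tau>t\,|\,X_t=z)\;\Pr_z\big(T(K_t)\le h\big)\;p(t,x,z)\,m(dz).
\end{equation}
\end{thm}

\begin{rem}
Borovkov and Downes \cite{BD} consider a diffusion on $\R$ with unit diffusion coefficient and a Lipschitz boundary $g$. They show that if
\[
\Pr_x(\tau>t\,|\,X_t=z)=(f(t,x)+o(1))(g(t)-z)\qquad\text{as } z\uparrow g(t),
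\]
with $f$ continuous in $t$, then $p_\tau(t)=\frac12f(t,x)p(t,x,g(t))$. Formula \eqref{eq:formula} is a version of this relation that needs no asymptotic assumption and makes sense in any state space. For the Brownian motion, for instance, the reflection principle gives
\[
\int_{-\infty}^{g(t)}(g(t)-z)\,\Pr_z(T(K_t)\le h)\,dz=\frac h2,
\]
which accounts for the factor $\frac12$. The idea of conditioning on $X_t$ and simplifying the boundary after time $t$ is taken from \cite{DB, BD}. A related limit appears in \cite{Durbin}.
\end{rem}

\begin{rem}
For the Brownian motion, the existence of a density goes back to Strassen \cite{Strassen} when $g\in C^1$; see \cite{Lee} for H\"older exponents above $1/2$, and Remark~\ref{rem:LS} for finer results. For one-dimensional diffusions the case of a constant level is classical \cite{IM, Pauwels}. Lehmann \cite{Lehmann} treats one-sided differentiable boundaries under assumptions on the transition function, and \cite{DB} treats Lipschitz boundaries for differentiable coefficients. In several dimensions, a density for $\tau$ follows from absolute continuity of the parabolic measure. This is known under conditions on the oscillation of the coefficients, see e.g.\ \cite{DH}, but the exit position can be singular for general coefficients \cite{CFK}. Theorem~\ref{th:main} uses no information about the exit position.
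\end{rem}

\begin{rem}
Some assumption such as \eqref{eq:dens} is needed: for the uniform motion $X_s=X_0+s$ and $K_t\equiv[1,\infty)$, one has $\ep\equiv0$, while $\tau$ is deterministic. Without \eqref{eq:dens}, the proof still gives a density for almost every starting time in $(a,b)$.
\end{rem}

To prove Theorem~\ref{th:main} we keep the path of the process fixed and vary the time $\theta$ at which it is started. This produces a family of stopping times, to which we apply the following result.

\begin{thm}
\label{th:entropy}
Let $\xi_\theta$, $0\le\theta<1$, be stopping times of one filtration $(\cF_s)$, with values in $[0,\infty]$. Set
\[
F(A):=\int_0^1\Pr(\theta+\xi_\theta\in A)\,d\theta
\]
for Borel sets $A\subset\R$, the integrand being assumed Lebesgue measurable. Let $\eta:(0,\infty)\to[0,1]$ be such that $h\eta(h)$ is non-decreasing and, for all $h>0$, $\theta\in[0,1)$ and finite sets $\Theta\subset[0,1)\cap[\theta-h,\theta+h]$,
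\begin{equation}
\label{eq:hyp}
\Exp\Big[h\wedge\max_{\theta'\in\Theta}(\xi_{\theta'}-\xi_\theta)^+\,\Big|\,\cF_{\xi_\theta}\Big]\le h\eta(h)\qquad\text{a.s.\ on }\{\xi_\theta<\infty\}.
\end{equation}
If $J:=\int_0^1\eta(h)^2h^{-1}dh<\infty$, then $F$ has a density $f$, and
\begin{equation}
\label{eq:ent}
\int f\log^+f\,dt\le C(1+J),\qquad \|f\|_\infty\le C\exp\Big\{C\int_0^1\eta(h)\frac{dh}h\Big\},
\end{equation}
where $C$ is an absolute constant.
\end{thm}

\begin{rem}
Proving absolute continuity by moving along a one-parameter family is the idea of the stratification method \cite{DLS}. That method works path by path, whereas here the expectation is taken first. Square summability is also the threshold in Carleson's theorem \cite{Carleson} on measures that give nearly equal masses to adjacent intervals. We do not obtain such a relative bound from \eqref{eq:hyp}. Its place is taken by a pair of envelopes for the dyadic averages of $F$, see Lemma~\ref{lem:sandwich}.
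\end{rem}

We turn to the converse. Let $\varphi:E\to\R$ be continuous, let $Y_s:=\varphi(X_s)$, and set
\[
\tau_g:=\inf\{t\ge0:Y_t\ge g(t)\},\qquad R_\gd:=\inf\{s\ge0:Y_s\ge Y_0+\gd\}.
\]
By a \emph{modulus} we mean a continuous, concave, non-decreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. A boundary $g$ \emph{has modulus} $\omega$ if $|g(t)-g(s)|\le\omega(|t-s|)$ for all $s,t\ge0$.

\begin{thm}
\label{th:sharp}
Suppose that \eqref{eq:dens} holds, that $(Y_s)$ has left limits and no positive jumps, and that, for some $\gk\in(0,1)$ and $0<c_0\le1\le C_0$,
\begin{equation}
\label{eq:kappa}
c_0\gd h^{-\gk}\le\Pr_z(R_\gd>h)\le C_0\gd h^{-\gk},\qquad z\in E,\quad 0<\gd\le h^\gk\le1.
\end{equation}
Let $\omega$ be a modulus and $I_\gk(\omega):=\int_0^1\omega(h)^2h^{-2\gk-1}dh$.
\begin{enumerate}
\item[{\rm(i)}] If $I_\gk(\omega)<\infty$, then $\tau_g$ has a density on $(0,\infty)$ for every $g$ with modulus $\omega$.
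\item[{\rm(ii)}] If $I_\gk(\omega)=\infty$, then there is a bounded $g$ with modulus $\omega$ and $g(0)>\varphi(x)$ such that $\Pr_x(\tau_g<\infty)>0$ and the law of $\tau_g$ on $(0,\infty)$ is singular.
\end{enumerate}
Part {\rm(i)} uses only \eqref{eq:dens} and the upper bound in \eqref{eq:kappa}. Part {\rm(ii)} does not use \eqref{eq:dens}.
\end{thm}

For non-degenerate diffusions $\gk=1/2$, whatever the coefficients are.

\begin{cor}
\label{cor:diff}
Let $(X_s)$ be any time-homogeneous strong Markov solution in $\R^d$, $d\ge1$, of
\begin{equation}
\label{eq:sde}
dX_s=\nu(X_s)\,ds+\gs(X_s)\,dW_s,
\end{equation}
where $\nu$ and $\gs$ are bounded and measurable and $\gs\gs^{T}$ is uniformly positive definite. Let $\varphi\in C^2(\R^d)$ have bounded first and second derivatives and $\inf|\nabla\varphi|>0$. Then $\tau_g$ has a density on $(0,\infty)$ for all $g$ with modulus $\omega$ if and only if
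\begin{equation}
\label{eq:LS}
\int_0^1\frac{\omega(h)^2}{h^2}\,dh<\infty.
\end{equation}
If \eqref{eq:LS} fails, the conclusion of Theorem~{\em\ref{th:sharp}(ii)} holds.
\end{cor}

\begin{rem}
\label{rem:LS}
For the one-dimensional Brownian motion, the sufficiency and the sharpness of \eqref{eq:LS} are due to Lewis and Silver \cite{LS}, and the first singular example is due to Kaufman and Wu \cite{KW}. These are the closest earlier results. Our singular boundary, like theirs, is a lacunary sum. For the heat equation there are also criteria that let the roughness vary along the boundary \cite{LM, BHMN, BEFS}. They are finer than any condition on the modulus, and Theorem~\ref{th:main} does not contain them.
\end{rem}

\begin{rem}
Ellipticity is used in Corollary~\ref{cor:diff} only to obtain \eqref{eq:dens} and a lower bound for $|\gs^T\nabla\varphi|$. The corollary therefore also holds for degenerate diffusions with these two properties.
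\end{rem}

\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof1}

The proof has three steps. We first verify the hypothesis of Theorem~\ref{th:entropy}, which is proved independently in Section~\ref{sec:proof2}. We then use \eqref{eq:dens} to return to a fixed starting time, and finally identify the density.

\textbf{Step 1:} Replace $K_t$ by $K_{t\wedge b}$. This does not change the law of $\tau$ on $(a,b)$, and now
\begin{equation}
\label{eq:allt}
\Exp_z\big[T(K_{t,h})\wedge h\big]\le h\ep(h)\qquad\text{for all } t\ge a,\ z\in K_t.
\end{equation}
Let $\mu$ be a probability measure equivalent to $m$. Under $\Pr_\mu$, consider the stopping times
\[
\xi_\theta:=\inf\{u\ge0:X_u\in K_{a+\theta+u}\},\qquad 0\le\theta<1.
\]
By the measurable projection theorem, $\xi_\theta$ is a universally measurable function of $\theta$ and the path. Hence the measurability assumption of Theorem~\ref{th:entropy} holds.

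Fix $h>0$. For an integer $j\ge0$, let $B_j$ be the intersection of the sets $K_s$ over all $s\ge0$ in $[(j-1)h,(j+3)h]$. Suppose that $t:=a+\theta+\xi_\theta\in[jh,(j+1)h)$. Then $X_{\xi_\theta}\in K_t$ by right continuity, and $K_{t,3h}\subset B_j$. If $X_{\xi_\theta+v}\in B_j$ for some $v\in[0,h]$ and $|\theta'-\theta|\le h$, then
\[
a+\theta'+\xi_\theta+v\in[t-h,t+2h]\subset[(j-1)h,(j+3)h],
\]
and so $\xi_{\theta'}\le\xi_\theta+v$. By the strong Markov property and \eqref{eq:allt}, condition \eqref{eq:hyp} holds with $\eta(h):=\min\{1,3\ep(3h)\}$. By \eqref{eq:dini}, $J<\infty$.

\textbf{Step 2:} Let $A\subset(a,b)$ be a Borel set with $|A|=0$. Theorem~\ref{th:entropy} shows that, for almost all $\theta\in(0,1)$,
\[
\Pr_z(a+\theta+\xi_\theta\in A)=0\qquad\text{for $m$-almost all } z.
\]
Take such a $\theta$ for which \eqref{eq:dens} holds at time $a+\theta$. The Markov property gives
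\[
\Pr_x(\tau\in A,\ \tau>a+\theta)\le\int_E\Pr_z(a+\theta+\xi_\theta\in A)\,p(a+\theta,x,z)\,m(dz)=0.
\]
Letting $\theta\downarrow0$, we get $\Pr_x(\tau\in A)=0$. Thus $\tau$ has a density on $(a,b)$.

\textbf{Step 3:} Let $a<t<t+h<b$ and $\rho:=\inf\{s\ge t:X_s\in K_t\}$. If \eqref{eq:dens} holds at time $t$, the integral in \eqref{eq:formula} equals
\[
D(h):=\Pr_x(\tau>t,\ \rho\le t+h).
\]
Fix $\gm\in(0,1)$ and put $B:=\bigcap_{t\le s\le t+2h}K_s$. On the event $\{\tau>t,\ \tau\wedge\rho\le t+h\}$ we have $X_{\tau\wedge\rho}\in K_s$ for some $s\in[t,t+h]$, and $K_{s,2h}\subset B$. By \eqref{eq:allt} and Markov's inequality, the process then enters $B$ within a further time $\gm h$ with conditional probability at least $q:=1-2\ep(2h)/\gm$. When it does, $\tau\vee\rho\le\tau\wedge\rho+\gm h$. Therefore
\[
q\,\Pr_x\big(t<\tau\le t+(1-\gm)h\big)\le D(h),\qquad q\,D(h)\le\Pr_x\big(t<\tau\le t+(1+\gm)h\big).
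\]
Since $h\ep(h)$ is non-decreasing, \eqref{eq:dini} implies that $\ep(h)\to0$, and so $q\to1$ as $h\downarrow0$. Divide by $h$, let $h\downarrow0$, and then let $\gm\downarrow0$. This gives \eqref{eq:formula} wherever the distribution function of $\tau$ has derivative $p_\tau(t)$, hence almost everywhere. \qed

\section{Proof of Theorem~\ref{th:entropy}}
\label{sec:proof2}

We begin with a lemma on measures. Let $\cD_k$ be the family of intervals $[j2^{-k},(j+1)2^{-k})$, $j\in\mathbb Z$. The \emph{dyadic averages} of a finite measure on $\R$ are the functions $f_k$ whose value on $Q\in\cD_k$ is the mass of $Q$ divided by $|Q|$.

\begin{lem}
\label{lem:sandwich}
Let $f_k$ be the dyadic averages of a finite measure. For $j\le k\le l$, let $L_k$ and $U_k$ be integrable functions, constant on each interval of $\cD_k$, with $0\le L_k\le f_{k+1}\le U_k$. Suppose that, for some numbers $\gm_k\ge0$,
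\[
U_k\le e^{\gm_k}U_{k-1},\qquad L_k\ge e^{-\gm_k}L_{k-1},\qquad j<k\le l.
\]
Then
\[
\int f_{l+1}\log\frac{f_{l+1}}{f_j}\,dt\le\int(U_j-L_j)\,dt+2\sum_{k=j+1}^l\gm_k\int(U_k-L_k)\,dt.
\]
\end{lem}

\begin{proof}
Let $\Psi(y):=y\log y$. For $0\le L\le y\le U$, let $G(L,U,y)$ be the value at $y$ of the chord of $\Psi$ over $[L,U]$, with $G(y,y,y):=\Psi(y)$. The function $G$ is continuous, affine in $y$, and at least $\Psi(y)$. For $0<L<U$, differentiation gives
\begin{align*}
\frac{\partial G}{\partial U}&=\frac{y-L}{U-L}\Big(1-\frac{L\log(U/L)}{U-L}\Big),&
-\frac{\partial G}{\partial L}&=\frac{U-y}{U-L}\Big(\frac{U\log(U/L)}{U-L}-1\Big).
\end{align*}
Since $(U-L)/U\le\log(U/L)\le(U-L)/L$, both $U\,\partial G/\partial U$ and $-L\,\partial G/\partial L$ lie in $[0,U-L]$. Hence $G$ increases when $[L,U]$ is enlarged. Moreover, if $y\in[L',U']\subset[L,U]$, $U\le e^\gm U'$ and $L\ge e^{-\gm}L'$, then
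\begin{equation}
\label{eq:chord}
G(L,U,y)\le G(L',U',y)+2\gm(U-L).
\end{equation}
The degenerate cases follow by continuity.

Averaging $f_{k+1}$ shows that $L_k\le f_k\le U_k$. For $k>j$ we can therefore apply \eqref{eq:chord} with $y=f_k$ and $[L',U']=[L_k,U_k]\cap[L_{k-1},U_{k-1}]$, which yields
\[
G(L_k,U_k,f_k)\le G(L_{k-1},U_{k-1},f_k)+2\gm_k(U_k-L_k).
\]
Integrate this over an interval $Q\in\cD_j$. As $G$ is affine in its last argument, $f_k$ can then be replaced by $f_{k-1}$ on the right. Iterating, we obtain
\begin{align*}
\int_Q\Psi(f_{l+1})\,dt&\le\int_QG(L_l,U_l,f_{l+1})\,dt=\int_QG(L_l,U_l,f_l)\,dt\\
&\le\int_QG(L_j,U_j,f_j)\,dt+2\sum_{k=j+1}^l\gm_k\int_Q(U_k-L_k)\,dt.
\end{align*}
Finally,
\[
G(L_j,U_j,f_j)\le G(0,U_j,f_j)=f_j\log U_j\le\Psi(f_j)+U_j-L_j.
\]
It remains to subtract $\int_Q\Psi(f_j)\,dt=\int_Qf_{l+1}\log f_j\,dt$ and sum over $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:entropy}]
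Write $\tau_\theta:=\theta+\xi_\theta$. By \eqref{eq:hyp}, the times $\xi_\theta$ with nearby $\theta$ tend to occur together, in clusters. For an interval $Q$ we count the clusters that send some $\tau_\theta$ close to $Q$. We also count those that are complete, in the sense that none of the relevant $\theta$ has been stopped earlier. The two mean counts bound the average density on $Q$ from above and below. From one scale to the next, the first can grow and the second can fall only by a relative amount of order $\eta$, while their difference has integral of order $\eta$. Lemma~\ref{lem:sandwich} multiplies these two quantities, and this is where the square comes from.

In Step~1 we discretize $\theta$ and define the clusters. Steps~2 and~3 prove the two estimates just described, and Step~4 combines them. The letter $C$ denotes absolute constants.

\textbf{Step 1:} Fix $n\ge1$, put $\gd:=2^{-n}$, and fix $r\in[0,\gd)$. Let
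\[
\Gamma:=r+\gd\mathbb Z,\qquad\Theta:=\Gamma\cap[0,1),\qquad F^r(A):=\gd\sum_{\theta\in\Theta}\Pr(\tau_\theta\in A),
\]
so that $F=\gd^{-1}\int_0^\gd F^r\,dr$. Let $f_k$ be the dyadic averages of $F^r$. For $0\le k<n$ we write $h:=2^{-k}$ and
\[
\ep_k:=8\eta(8h)+h+\gd/h.
\]
Since $\eta(u)\le2\eta(v)$ for $u\le v\le2u$, we have, uniformly in $n$,
\begin{equation}
\label{eq:sums}
\sum_{k<n}\ep_k^2\le C(1+J),\qquad\sum_{k<n}\ep_k\le C+C\int_0^1\eta(u)\frac{du}u.
\end{equation}

Call a random set $D\subset\Theta$ \emph{adapted} if $\xi_\theta<\infty$ for $\theta\in D$, and $\{\theta\in D\}\in\cF_{\xi_\theta}$ for each $\theta\in\Theta$. For such a set define the stopping times
\[
V_1:=\min\{\xi_\theta:\theta\in D\},\qquad V_{i+1}:=\min\{\xi_\theta:\theta\in D,\ \xi_\theta>V_i+h\},
\]
with $\min\emptyset=\infty$, and let $N_h(D)$ be the number of finite $V_i$. The intervals $[V_i,V_i+h]$ cover the set $\{\xi_\theta:\theta\in D\}$, and the $V_i$ are more than $h$ apart. Hence $N_h(D)$ is both the least number of closed intervals of length $h$ that cover this set, and the largest number of its points that are pairwise more than $h$ apart.

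When $V_i<\infty$, let $\vartheta_i$ be the least $\theta\in D$ with $\xi_\theta=V_i$, and put
\[
S_i:=h\wedge\max\{\xi_\theta-V_i:\theta\in\Theta,\ |\theta-\vartheta_i|\le8h\}\ \ge0.
\]
The event $\{V_i<\infty,\ \vartheta_i=\theta\}$ belongs to $\cF_{V_i}$, and $V_i=\xi_\theta$ on it. So it belongs to $\cF_{\xi_\theta}$. Applying \eqref{eq:hyp} with $8h$ in place of $h$ and summing over $\theta$, we get
\begin{equation}
\label{eq:spread}
\Exp[S_i;\,V_i<\infty]\le h\ep_k\Pr(V_i<\infty),\qquad\Exp\sum_{i\le N_h(D)}S_i\le h\ep_k\,\Exp N_h(D).
\end{equation}

For $Q\in\cD_k$, let $3Q$ and $5Q$ be the concentric half-open intervals of lengths $3h$ and $5h$. Define the adapted sets
\begin{align*}
D^+(Q)&:=\{\theta\in\Theta:\tau_\theta\in5Q\},\\
D^-(Q)&:=\{\theta\in D^+(Q):\text{ each $\theta'\in\Gamma$ with $\theta'+\xi_\theta\in3Q$}\\
&\hspace{45mm}\text{lies in $\Theta$ and has $\xi_{\theta'}\ge\xi_\theta$}\},
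\end{align*}
and put $N^\pm(Q):=N_{|Q|}(D^\pm(Q))$ and $n^\pm(Q):=\Exp N^\pm(Q)$. These definitions are also used for $k=n$. Clearly $N^-(Q)\le N^+(Q)$.

\textbf{Step 2:} Let $Q\in\cD_k$, $k<n$, and let $Q'$ be one of its halves. Note that $5Q'\subset3Q$. We claim that
\begin{align}
\frac{F^r(Q')}{|Q'|}&\le(1+4\ep_k)\,n^+(Q),& n^+(Q')&\le(1+2\ep_k)\,n^+(Q),\label{eq:upper}\\
\frac{F^r(Q')}{|Q'|}&\ge(1-4\ep_k)\,n^-(Q),& n^-(Q')&\ge(1-2\ep_k)\,n^-(Q).\label{eq:lower}
\end{align}

First take the $V_i,\vartheta_i,S_i$ belonging to $D^+(Q)$. Each $\theta\in D^+(Q)$ has $\xi_\theta\in[V_i,V_i+h]$ for some $i$. Then $|\theta-\vartheta_i|\le|\tau_\theta-\tau_{\vartheta_i}|+h\le6h$, so in fact $\xi_\theta\in[V_i,V_i+S_i]$. If $\tau_\theta\in Q'$, it follows that $\theta$ lies in the interval $Q'-V_i-[0,S_i]$, of length $h/2+S_i$. Thus
\[
\gd\,\#\{\theta\in\Theta:\tau_\theta\in Q'\}\le\sum_{i\le N^+(Q)}(h/2+S_i+\gd).
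\]
Also $D^+(Q')\subset D^+(Q)$, and $[V_i,V_i+S_i]$ is covered by one interval of length $h/2$ if $S_i\le h/2$, and by two otherwise. Thus
\[
N^+(Q')\le N^+(Q)+\#\{i:S_i>h/2\}\le\sum_{i\le N^+(Q)}(1+2S_i/h).
\]
Taking expectations and using \eqref{eq:spread} and $\gd\le h\ep_k$ gives \eqref{eq:upper}.

Now take the $V_i,\vartheta_i,S_i$ belonging to $D^-(Q)$, and consider an $i$ with $S_i\le h/2$. Every $\theta\in\Gamma$ with $\theta+V_i\in3Q$ is within $4h$ of $\vartheta_i$. By the definitions of $D^-(Q)$ and $S_i$,
\begin{equation}
\label{eq:full}
\theta\in\Gamma,\quad\theta+V_i\in3Q\quad\Longrightarrow\quad\theta\in\Theta,\quad V_i\le\xi_\theta\le V_i+S_i.
\end{equation}
In particular, $\tau_\theta\in Q'$ whenever $\theta\in\Gamma$ and $\theta+V_i+[0,S_i]\subset Q'$. Different $i$ give different $\theta$, because the intervals $[V_i,V_i+S_i]$ are disjoint. Hence
\[
\gd\,\#\{\theta\in\Theta:\tau_\theta\in Q'\}\ge\sum_{i\le N^-(Q)}(h/2-S_i-\gd),
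\]
where the terms with $S_i>h/2$ may be included because they are negative. With \eqref{eq:spread}, this gives the first inequality in \eqref{eq:lower}.

For the second, again let $S_i\le h/2$ and put
\[
\Gamma_i:=\{\theta\in\Gamma:\theta+V_i\in3Q'-[0,h/2]\}.
\]
This set is non-empty, and \eqref{eq:full} applies to its elements since $3Q'-[0,h/2]\subset5Q'\subset3Q$. Let $\theta^*$ minimize $\xi_\theta$ over $\Gamma_i$. Then $\xi_{\theta^*}\in[V_i,V_i+h/2]$, and so
\[
\tau_{\theta^*}\in3Q'+[-h/2,h/2]=5Q'.
\]
If $\theta'\in\Gamma$ and $\theta'+\xi_{\theta^*}\in3Q'$, then $\theta'\in\Gamma_i$, so that $\theta'\in\Theta$ and $\xi_{\theta'}\ge\xi_{\theta^*}$. Thus $\theta^*\in D^-(Q')$. The times $\xi_{\theta^*}$ obtained from different $i$ are more than $h/2$ apart. Therefore
\[
N^-(Q')\ge N^-(Q)-\#\{i:S_i>h/2\},
\]
and \eqref{eq:spread} completes the proof of \eqref{eq:lower}.

\textbf{Step 3:} We show that, if $\ep_k\le1/2$, then
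\begin{equation}
\label{eq:gap}
h\sum_{Q\in\cD_k}\big(n^+(Q)-n^-(Q)\big)\le91\,\ep_k.
\end{equation}
Call $\theta\in\Theta$ \emph{late} if $\xi_\theta<\infty$ and $\xi_{\theta''}<\xi_\theta-h$ for some $\theta''\in\Theta$ with $|\theta''-\theta|\le7h$. Call it \emph{exceptional} if it is late or lies within $4h$ of $\{0,1\}$.

Take the $V_i=V_i(Q)$ and $\vartheta_i=\vartheta_i(Q)$ belonging to $D^+(Q)$. We claim that if $\vartheta_i\notin D^-(Q)$, then $\vartheta_i$ is exceptional. Indeed, in this case there is a $\theta'\in\Gamma$ with $\theta'+V_i\in3Q$, and hence $|\theta'-\vartheta_i|\le4h$, for which one of the following holds.
\begin{itemize}
\item $\theta'\notin\Theta$. Then $\vartheta_i$ is within $4h$ of $\{0,1\}$.
\item $\theta'\in\Theta$ and $\xi_{\theta'}<V_i-h$. Then $\vartheta_i$ is late.
\item $\theta'\in\Theta$ and $V_i-h\le\xi_{\theta'}<V_i$. Then $\tau_{\theta'}\in5Q$, so $\xi_{\theta'}\in[V_j,V_j+h]$ for some $j<i$. Hence $V_i-2h\le V_j<V_i-h$ and $|\vartheta_j-\vartheta_i|\le7h$, and again $\vartheta_i$ is late.
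\end{itemize}
The $V_i$ are more than $h$ apart, so $N^+(Q)-N^-(Q)$ is at most the number of $i$ for which $\vartheta_i(Q)$ is exceptional.

For each of the $1/h$ intervals $I\in\cD_k$ contained in $[0,1)$, let $D_I:=\{\theta\in\Theta\cap I:\xi_\theta<\infty\}$ and $N_I:=N_h(D_I)$. There are at most $7N_I$ pairs $(Q,i)$ with $\vartheta_i(Q)\in I$. To see this, cover $\{\xi_\theta:\theta\in D_I\}$ by $N_I$ closed intervals of length $h$. If $V_i(Q)$ lies in a given one of them, then $\tau_{\vartheta_i(Q)}$ lies in a given interval of length $2h$. This leaves at most seven choices of $Q$, and at most one $i$ for each $Q$. Consequently,
\begin{equation}
\label{eq:gap2}
\sum_{Q\in\cD_k}\big(n^+(Q)-n^-(Q)\big)\le7\sum_I\Big(\Pr(I\text{ has an exceptional point})+\Exp(N_I-1)^+\Big).
\end{equation}

In the construction of Step~1 for $D_I$, the inequality $V_{i+1}<\infty$ forces $S_i=h$. So \eqref{eq:spread} gives
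\[
\Exp(N_I-1)^+\le\ep_k\Exp N_I\le\ep_k\big(1+\Exp(N_I-1)^+\big),
\]
whence $\Exp(N_I-1)^+\le2\ep_k$. Next apply the construction to $\{\theta\in\Theta:\dist(\theta,I)\le7h,\ \xi_\theta<\infty\}$. A late point $\theta\in I$ has $\xi_\theta>V_1+h$ and $|\theta-\vartheta_1|\le8h$, which forces $S_1=h$. By \eqref{eq:spread}, the probability that $I$ has a late point is at most $\ep_k$. Lastly, at most ten intervals $I$ have a point within $4h$ of $\{0,1\}$. The right-hand side of \eqref{eq:gap2} is thus at most $7(10+3\ep_k/h)$. Since $h\le\ep_k$, this proves \eqref{eq:gap}.

\textbf{Step 4:} Call an index $k\in\{0,\dots,n-1\}$ \emph{good} if $\ep_k\le1/8$. For good $k$, put
\[
U_k:=e^{8\ep_k}n^+(Q),\qquad L_k:=e^{-8\ep_k}n^-(Q)\qquad\text{on } Q\in\cD_k.
\]
As $1-4\ep_k\ge e^{-8\ep_k}$, relations \eqref{eq:upper} and \eqref{eq:lower} give $L_k\le f_{k+1}\le U_k$. If $k-1$ is also good, they give $U_k\le e^{8\ep_k}U_{k-1}$ and $L_k\ge e^{-8\ep_k}L_{k-1}$. Further, $\int L_k\,dt\le\int f_{k+1}\,dt\le1$, and together with \eqref{eq:gap} this yields
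\[
\int(U_k-L_k)\,dt\le C\ep_k.
\]
Let $H_k:=\int f_{k+1}\log(f_{k+1}/f_k)\,dt$. If $j,\dots,l$ are all good, Lemma~\ref{lem:sandwich} with $\gm_k=8\ep_k$ shows that
\[
\sum_{k=j}^lH_k=\int f_{l+1}\log\frac{f_{l+1}}{f_j}\,dt\le C+C\sum_{k=j}^l\ep_k^2.
\]
At most $64\sum_k\ep_k^2$ indices are not good, and $H_k\le\log2$ for each of them because $f_{k+1}\le2f_k$. The number of maximal runs of good indices exceeds the number of the other indices by at most one. By \eqref{eq:sums}, therefore,
\[
\int f_n\log\frac{f_n}{f_0}\,dt\le C(1+J).
\]
Since $f_0\le1$, $\int f_0\,dt\le1$ and $y\log y\ge-1/e$, it follows that $\int f_n\log^+f_n\,dt\le C(1+J)$.

The function $y\log^+y$ is convex. Averaging over $r$ shows that the $n$th dyadic average of $F$ obeys the same bound, for every $n$. These averages are thus uniformly integrable on bounded intervals, and so $F$ has a density $f$, which is their almost everywhere limit. Fatou's lemma gives the first inequality in \eqref{eq:ent}.

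For the second, note that $N^+(Q)\le6$ for $Q\in\cD_0$, as the relevant $\xi_\theta$ lie in $5Q-[0,1)$. Iterating \eqref{eq:upper} gives $f_n\le6\exp\{4\sum_{k<n}\ep_k\}$. We use \eqref{eq:sums}, average over $r$ and let $n\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{th:sharp}}
\label{sec:proof3}

As $C_0\ge1$, the upper bound in \eqref{eq:kappa} holds for all $\gd>0$ and $0<h\le1$. To prove (i), take $K_t=\{z:\varphi(z)\ge g(t)\}$. For a process started in $K_t$ we have $T(K_{t,h})\le R_{\omega(h)}$. Integrating the upper bound gives
\[
\ep(h)\le\frac{C_0}{1-\gk}\,\omega(h)h^{-\gk},\qquad0<h\le1,
\]
and Theorem~\ref{th:main} applies on every interval $(0,b)$.

The proof of (ii) has four steps. In the first, we show that small bumps on the boundary change the mean of an oscillating test function by a definite amount. In the second, we choose a lacunary sequence of scales. In the third, we add bumps at these scales until most of the law has been pushed into a set of small measure. The fourth step repeats this construction. We write $\Pr=\Pr_x$. By the strong Markov property, \eqref{eq:kappa} holds conditionally for the process shifted to any finite stopping time.

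\textbf{Step 1:} Let $g$ be Lipschitz and $\tilde g$ be continuous, with $g\le\tilde g\le g+r$ for some $r>0$. Then $\tau_g\le\tau_{\tilde g}$. If $Y$ gains $r+u\Lip(g)$ within time $u$ after $\tau_g$, then it has reached $\tilde g$. Hence
\begin{equation}
\label{eq:delay}
\Pr(\tau_g<\infty,\ \tau_{\tilde g}>\tau_g+u)\le C_0\big(r+u\Lip(g)\big)u^{-\gk},\qquad0<u\le1.
\end{equation}
For an estimate in the other direction, define
\[
\psi(t):=\big(1-\dist(t,[0,2])\big)^+,\qquad\chi(t):=\big(1-\dist(t,[-1,3])\big)^+-\big(1-\dist(t,[-7,-3])\big)^+.
\]
Both functions are $1$-Lipschitz. The function $\chi$ is supported in $[-8,4]$, has integral zero, and satisfies $|\chi|\le1$. It equals $1$ on the support of $\psi$, and is non-positive outside $(-2,4)$. Fix an integer $M\ge20$ with $\frac32C_0(M-3)^{-\gk}\le c_0/40$, and put $\bar a:=c_0/(20C_0^2)$.

\begin{lem}
\label{lem:bump}
Let $0<h\le1/M$ and $\gd=ah^\gk$ with $0<a\le\bar a$. Let $g(0)>\varphi(x)$ and $\Lip(g)\le\gd/(2Mh)$. Given finitely many points $t_j$ at mutual distances at least $Mh$, put
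\[
\psi_*(t):=\sum_j\psi\Big(\frac{t-t_j}h\Big),\qquad\chi_*(t):=\sum_j\chi\Big(\frac{t-t_j}h\Big),\qquad\chi_*(\infty):=0.
\]
Then
\[
\Exp\chi_*(\tau_g)-\Exp\chi_*(\tau_{g+\gd\psi_*})\ge\frac{c_0a}{20}\,\Pr\Big(\tau_g\in\bigcup_j[t_j,t_j+h)\Big).
\]
\end{lem}

\begin{proof}
Write $\tilde g:=g+\gd\psi_*$, $\tau:=\tau_g$ and $\tilde\tau:=\tau_{\tilde g}$, and let $B$ be the event on the right-hand side. If $\tau=\infty$ or $\psi_*(\tau)=0$, then $\tilde\tau=\tau$. Otherwise $\chi_*(\tau)=1$. So $\chi_*(\tau)-\chi_*(\tilde\tau)\ge0$ always. This difference is at least $1$ on $B\cap\{4h\le\tilde\tau-\tau\le(M-3)h\}$, and we estimate the probability of the latter event.

On $B$ we have $Y_\tau=g(\tau)$, as there are no positive jumps. The difference $\tilde g(\tau+u)-g(\tau)$ lies in $[-\gd/2,3\gd/2]$ for $0\le u\le Mh$, and is at least $\gd/2$ for $0\le u\le h$. By \eqref{eq:kappa},
\[
\Pr\big(B,\ \tilde\tau-\tau>(M-3)h\big)\le\tfrac32C_0a(M-3)^{-\gk}\Pr(B)\le\frac{c_0a}{40}\Pr(B).
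\]
Let $R$ be the time that $Y$ needs after $\tau$ to gain $\gd/2$. Again by \eqref{eq:kappa},
\[
\Pr(B,\ R>5h)\ge\frac{c_0a}{10}\Pr(B).
\]
On $B\cap\{R>5h,\ \tilde\tau-\tau<4h\}$ we have $\tilde\tau>\tau+h$ and $Y_{\tilde\tau}\ge Y_\tau-\gd/2$, so $Y$ fails to gain $\gd$ within time $h$ after $\tilde\tau$. The event $B\cap\{R>h,\ \tau+h<\tilde\tau<\infty\}$ belongs to $\cF_{\tilde\tau}$. Applying \eqref{eq:kappa} at $\tilde\tau$ and then at $\tau$, we get
\[
\Pr(B,\ R>5h,\ \tilde\tau-\tau<4h)\le\tfrac12C_0^2a^2\,\Pr(B)\le\frac{c_0a}{40}\Pr(B).
\]
The lemma follows, since $\frac1{10}-\frac1{40}-\frac1{40}=\frac1{20}$.
\end{proof}

\textbf{Step 2:} Assume from now on that $I_\gk(\omega)=\infty$. Given $a>0$ and $\rho\in(0,1/2]$, let $w(h):=a\min\{\omega(h),h^\gk\}$. This is again a modulus, and $I_\gk(w)=\infty$. The latter is clear if $\omega(h)\le h^\gk$ for all small $h$. Otherwise there are arbitrarily small $h$ such that $w(u)\ge au^\gk/2$ on $[h,2h]$, and again the integral diverges. As $\gk<1$, it follows that $w(h)/h\uparrow\infty$ as $h\downarrow0$.

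We use a standard discretization of a modulus, due to Oskolkov \cite{Osk}. Start from any $h_1\in(0,1]$. With $\gd_k:=w(h_k)$, let $h_{k+1}$ be the largest number for which
\begin{equation}
\label{eq:lac}
\gd_{k+1}\le\rho\gd_k,\qquad\gd_k/h_k\le\rho\,\gd_{k+1}/h_{k+1}.
\end{equation}
Then $h_{k+1}\le\rho^2h_k$. Put $a_k:=\gd_kh_k^{-\gk}\le a$. One of the relations in \eqref{eq:lac} is an equality. Accordingly, on $[h_{k+1},h_k]$ either $w(h)\le\gd_{k+1}/\rho$ or $w(h)\le h\gd_k/(\rho h_k)$. This interval therefore contributes at most $C(\rho,\gk)(a_k^2+a_{k+1}^2)$ to $I_\gk(w)$, and so
\begin{equation}
\label{eq:div}
\sum_ka_k^2=\infty.
\end{equation}
Summing two geometric series, over $h_k\le u$ and over $h_k>u$, we also obtain from \eqref{eq:lac} that
\begin{equation}
\label{eq:mod}
\sum_k\gd_k\min\{1,u/h_k\}\le4w(u)\le4a\omega(u),\qquad u>0.
\end{equation}

\textbf{Step 3:} We prove the following claim. \emph{Let $g$ be Lipschitz with $g(0)>\varphi(x)$, and let $H\ge1$ and $\gm\in(0,1)$. Then there are a Lipschitz function $v$ with modulus $\gm\omega$ and $0\le v\le\gm$, and an open set $A$ with $|A|<\gm$, such that}
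\begin{equation}
\label{eq:claim}
\Pr\big(\tau_{g+v}\in[0,H]\setminus A\big)<\gm.
\end{equation}

Put $\beta:=c_0\gm/(80M)$ and $a:=\min\{\bar a,\gm/4\}$. Choose $\rho\in(0,1/(4M)]$ and $\Lambda>0$ so that
\begin{equation}
\label{eq:param}
\frac{16C_0\rho^{1-\gk}}{1-\gk}\le\beta,\qquad\frac{9(H+2)(\Lambda+1)}{\beta\Lambda^2}<\gm.
\end{equation}
Take the scales of Step~2, with $h_1\le1/M$ so small that $\Lip(g)\le\rho\gd_1/h_1$.

We construct boundaries $g_k$ and test functions $Z_k$, starting from $g_0:=g$ and $Z_0:=0$. At stage $k\ge1$, let
\[
B_k:=\{t\in[0,H]:Z_{k-1}(t)\le\Lambda\}.
\]
If $\Pr(\tau_{g_{k-1}}\in B_k)<\gm$, we stop. Otherwise, split the intervals $[jh_k,(j+1)h_k)$ that meet $B_k$ into $M$ classes according to the residue of $j$ modulo $M$. The union of one class contains $\tau_{g_{k-1}}$ with probability at least $\gm/M$. Let $\psi_k$ and $\chi_k$ be the functions of Lemma~\ref{lem:bump} built from the left end points of this class, with $h=h_k$.

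The boundary $g_k$ will be either $g_{k-1}$ or $g_{k-1}+\gd_k\psi_k$. Whatever the choices, \eqref{eq:lac} gives
\[
\Lip(g_{k-1})\le\frac{2\rho\gd_k}{h_k}\le\frac{\gd_k}{2Mh_k},\qquad\Lip(g_k)\le\frac{2\gd_k}{h_k}.
\]
By Lemma~\ref{lem:bump}, the values of $\Exp\chi_k(\tau_{g_k})$ for the two candidates differ by at least $4\beta a_k$. We can thus choose $g_k$ and a sign $s_k$ so that $s_k\Exp\chi_k(\tau_{g_k})\ge2\beta a_k$. Put $Z_k:=Z_{k-1}+s_ka_k\chi_k$.

Suppose that $n$ stages have been completed, and let $k\le n$. Then $g_k\le g_n\le g_k+2\rho\gd_k$. By \eqref{eq:delay},
\[
\Pr(\tau_{g_k}<\infty,\ \tau_{g_n}>\tau_{g_k}+uh_k)\le4C_0\rho a_k(u\wedge\rho)^{-\gk}
\]
for $0<u\le\rho$, and by monotonicity also for $u>\rho$. Since $|\chi_k(t)-\chi_k(t')|\le2\min\{1,|t-t'|/h_k\}$, integration over $0<u<1$ and \eqref{eq:param} give
\[
\big|\Exp\chi_k(\tau_{g_n})-\Exp\chi_k(\tau_{g_k})\big|\le\frac{16C_0\rho^{1-\gk}}{1-\gk}\,a_k\le\beta a_k.
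\]
Hence $\Exp Z_n(\tau_{g_n})\ge\beta\sum_{k\le n}a_k^2$.

On the other hand, $Z_k$ differs from $Z_{k-1}$ only within distance $9h_k$ of $B_k$, and $\Lip(Z_{k-1})\le\sum_{j<k}a_j/h_j\le a/h_k$. At such points $Z_k\le\Lambda+10a\le\Lambda+1$. By induction $Z_n\le\Lambda+1$ everywhere, and we conclude that
\begin{equation}
\label{eq:stop}
\sum_{k\le n}a_k^2\le(\Lambda+1)/\beta.
\end{equation}
In view of \eqref{eq:div}, the construction stops after some number $n\ge0$ of completed stages. Then \eqref{eq:claim} holds with $v:=g_n-g$ and $A:=\{t:Z_n(t)>\Lambda\}$. We have $0\le v\le2\gd_1\le\gm$, and $v$ has modulus $\gm\omega$ by \eqref{eq:mod}.

It remains to bound $|A|$. All the $\chi_k$ are supported in $[-1,H+1]$. Each piece of $\chi_k$ has integral zero and support of length $12h_k$. So, for $j<k$,
\[
\Big|\int\chi_j\chi_k\,dt\Big|\le12(H+2)\frac{h_k}{h_j}\le12(H+2)4^{j-k}.
\]
It follows that $\int Z_n^2\,dt\le9(H+2)\sum_{k\le n}a_k^2$. Chebyshev's inequality, \eqref{eq:stop} and \eqref{eq:param} now give $|A|<\gm$, which proves the claim.

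\textbf{Step 4:} Start from a constant boundary $g^{(0)}>\varphi(x)$. For $i\ge1$, apply the claim to $g^{(i-1)}$ with $H=i$ and a number $\gm_i\le2^{-i}$. This gives $v_i$ and $A_i$, and we put $g^{(i)}:=g^{(i-1)}+v_i$. The set $[0,i]\setminus A_i$ is compact. So \eqref{eq:delay}, with first $u$ and then $r$ chosen small, provides an $r_i>0$ such that
\[
\Pr\big(\tau_{\tilde g}\in[0,i]\setminus A_i\big)<2^{-i}
\]
for every continuous $\tilde g$ with $g^{(i)}\le\tilde g\le g^{(i)}+r_i$. At each stage we take $\gm_i\le2^{-i}r_j$ for all $j<i$.

The boundary $g:=g^{(0)}+\sum_iv_i$ is then bounded, has modulus $\omega$, and satisfies the last display for every $i$. By the Borel--Cantelli lemma, almost surely on $\{\tau_g<\infty\}$ we have $\tau_g\in\limsup_iA_i$. This set has Lebesgue measure zero, since $\sum_i|A_i|<\infty$. Finally, from any state $Y$ gains $1/(2C_0)$ within unit time with probability at least $1/2$. As $g$ is bounded, $\Pr(\tau_g<\infty)>0$. \qed

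\begin{proof}[Proof of Corollary~\ref{cor:diff}]
Krylov's estimate (\cite{Krylov}, Ch.~2) states that, for $b<\infty$ and Borel $f\ge0$, one has $\Exp_x\int_0^bf(t,X_t)\,dt\le C_b\|f\|_{L^{d+1}(\R^{d+1})}$. So the measure $dt\,\Pr_x(X_t\in dz)$ is absolutely continuous, and \eqref{eq:dens} holds with $m$ the Lebesgue measure. It remains to verify \eqref{eq:kappa} with $\gk=1/2$.

By It\^o's formula, $Y$ is a continuous It\^o process with drift bounded by a constant $B$, and with $\lambda\le d\langle Y\rangle_s/ds\le\lambda^{-1}$ for some $\lambda>0$. By Doob's inequality we can fix $L\ge2$ such that, from any state and for any $h\le1$, the probability that $Y$ moves by $L\sqrt h$ within time $h$ is at most $1/2$. Let $0<\gd\le\sqrt h\le1$, $r:=L\sqrt h$ and $V_s:=\gd+Y_0-Y_s$. Let $\zeta$ be the exit time of $V$ from $(0,r)$, and put $q:=\Pr_z(V_\zeta=r)$.

With $c:=(2B+2)/\lambda$, set $\phi_\pm(y):=\pm(e^{\pm cy}-1)/c$. Up to time $\zeta$, the process $\phi_+(V)$ has drift at least $1$, so $\zeta<\infty$. The process $\phi_-(V)$ has non-positive drift, and $\phi_+(V)^2$ has drift at least $\lambda$. Optional stopping gives
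\[
\frac{\phi_+(\gd)}{\phi_+(r)}\le q\le\frac{\phi_-(\gd)}{\phi_-(r)},\qquad\lambda\,\Exp_z\zeta\le q\,\phi_+(r)^2.
\]
On $[0,L]$ both $\phi_\pm(y)$ are comparable to $y$. Thus $q$ is comparable to $\gd/\sqrt h$, and $\Exp_z\zeta\le C\gd\sqrt h$. By the choice of $L$,
\[
q/2\le\Pr_z(R_\gd>h)\le q+h^{-1}\Exp_z\zeta,
\]
which is \eqref{eq:kappa}.
\end{proof}

\section{Examples}
\label{sec:examples}

{\em Example {\em 1}: One-Dimensional Diffusions.} Let $(X_s)$ be a regular diffusion on an interval, without killing, with scale function $S$. Let $g$ be continuous with values in the interior of the interval. Condition \eqref{eq:dens} always holds, with $m$ the speed measure together with atoms at the end points (\cite{IM}, \S4.11). Suppose that, on compact parts of the interior, the speed measure $\tilde m$ of $Y=S(X)$ satisfies
\[
\tilde m(I)\le C|I|^\beta\qquad\text{for all intervals } I,
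\]
where $0<\beta\le1$. Started at $y$, the process $Y$ leaves $(y-r,y+\gd)$ at the left end with probability at most $\gd/r$, and its mean exit time is at most a constant times $\gd\,\tilde m((y-r,y+\gd))$. Taking $r=h^{1/(1+\beta)}$ and $\gd\le r$ gives
\[
h^{-1}\Exp[R_\gd\wedge h]\le C\gd h^{-1/(1+\beta)}
\]
for small $h$, locally uniformly in $y$. For $\gd>r$ this bound is trivial. In \eqref{eq:eps} only starting points near $g([a,b])$ matter, since the others already lie in $K_{t,h}$. By Theorem~\ref{th:main}, the passage time over $g$ has a density whenever $S\circ g$ has a modulus $\omega$ with $I_{1/(1+\beta)}(\omega)<\infty$. The speed measure may well be singular.

In particular, consider the equation \eqref{eq:sde} on an open interval, with measurable coefficients such that $\gs^{-2}$ is locally bounded and $\nu\gs^{-2}$ is locally integrable. Then $S\in C^1$, $S'>0$ and $\beta=1$, so \eqref{eq:LS} for the modulus of $g$ suffices. This includes the diffusions of \cite{BD}, with no growth condition, and the Bessel processes mentioned there.

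\medskip

{\em Example {\em 2}: L\'evy Processes Without Positive Jumps.} Let $(X_s)$ be a spectrally negative L\'evy process with non-monotone paths and with transition densities. For a constant level, the density of the passage time is given by Kendall's identity. For curved boundaries, recall that $\Exp e^{-qR_\gd}=e^{-\gd\Phi(q)}$ for $q>0$, where $\Phi$ is the right inverse of the Laplace exponent (\cite{Bertoin}, Ch.~VII). Since $1\wedge u\le2(1-e^{-u})$, a boundary with modulus $\omega$ has $\ep(h)\le2\omega(h)\Phi(1/h)$. So $\tau_g$ has a density, given by \eqref{eq:formula}, provided that
\[
\int_0^1\big(\omega(h)\Phi(1/h)\big)^2\,\frac{dh}h<\infty.
\]
If the process is strictly stable of index $\alpha\in(1,2]$, then $R_\gd$ has the law of $\gd^\alpha R_1$, and $R_1$ is positive stable of index $1/\alpha$. Thus \eqref{eq:kappa} holds with $\gk=1/\alpha$, and the condition is exact. For instance, a modulus equal to $h^{1/\alpha}(\log(1/h))^{-\gm}$ near zero guarantees a density if $\gm>1/2$, and admits a singular passage time if $\gm\le1/2$.

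\medskip

{\em Example {\em 3}: Rough Moving Domains.} Let $(X_s)$ be as in Corollary~\ref{cor:diff}, or the diffusion generated by $\operatorname{div}(A\nabla)$, where $A(z)$ is symmetric, bounded, measurable and uniformly positive definite. Let $(K_t)$ be a moving set in $\R^d$, so that $\tau$ is the exit time from the domains $G_t:=\R^d\setminus K_t$. Write $B(z,r)$ for the ball with centre $z$ and radius $r$, and make two assumptions:
\begin{itemize}
\item each point of $G_s$ is within distance $\omega(|t-s|)$ of $G_t$;
\item for some $c>0$, all $z\in K_t$ and all $r\le1$, the set $K_t\cap B(z,r)$ contains a ball of radius $cr$.
\end{itemize}
The boundaries of the $G_t$ may be fractal.

We use two standard estimates, valid for $r\le1$ (\cite{Bass}, Chs.~I and~VII). The mean exit time from $B(z,r)$ is at most $Cr^2$. Also, from any point of the closure of $B(z,r)$, the process hits any given ball of radius $cr/2$ in $B(z,r)$ before leaving $B(z,2r)$ with probability bounded away from zero.

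Let $z\in K_t$. If $cr/2>\omega(h)$, the concentric half of the ball in the second assumption lies in $K_{t,h}$. Applying the hitting estimate at successive dyadic radii, we find that the process leaves $B(z,R)$, $R\le1$, before $T(K_{t,h})$ with probability at most $C(\omega(h)/R)^\alpha$, for some $\alpha\in(0,1]$. For $\omega(h)\le\sqrt h\le1$ and $R^2=\omega(h)\sqrt h$, this gives
\[
\ep(h)\le C\Big(\frac{\omega(h)}R\Big)^\alpha+C\,\frac{R^2}h\le C\Big(\frac{\omega(h)}{\sqrt h}\Big)^{\alpha/2}.
\]
By Theorem~\ref{th:main}, the exit time has a density whenever the motion is H\"older continuous with an exponent greater than $1/2$. This holds although the exit position can be singular with respect to surface measure even for a fixed smooth domain \cite{CFK}.

\begin{thebibliography}{99}

\bibitem{Bass} R.F.~Bass, \emph{Diffusions and Elliptic Operators}, Springer, New York, 1998.

\bibitem{Bertoin} J.~Bertoin, \emph{L\'evy Processes}, Cambridge University Press, 1996.

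\bibitem{BD} K.~Borovkov and A.N.~Downes, On boundary crossing probabilities for diffusion processes, \emph{Stochastic Process.\ Appl.} \textbf{120} (2010), 105--129.

\bibitem{BEFS} S.~Bortz, M.~Egert, S.~Ferris and O.~Saari, The parabolic Dini-$\beta$ condition and absolute continuity of surface and caloric measure, arXiv:2608.23240.

\bibitem{BHMN} S.~Bortz, S.~Hofmann, J.M.~Martell and K.~Nystr\"om, Solvability of the $L^p$ Dirichlet problem for the heat equation is equivalent to parabolic uniform rectifiability in the case of a parabolic Lipschitz graph, arXiv:2306.17291.

\bibitem{CFK} L.~Caffarelli, E.~Fabes and C.~Kenig, Completely singular elliptic-harmonic measures, \emph{Indiana Univ.\ Math.\ J.} \textbf{30} (1981), 917--924.

\bibitem{Carleson} L.~Carleson, On mappings, conformal at the boundary, \emph{J.\ Analyse Math.} \textbf{19} (1967), 1--13.

\bibitem{DLS} Yu.A.~Davydov, M.A.~Lifshits and N.V.~Smorodina, \emph{Local Properties of Distributions of Stochastic Functionals}, Amer.\ Math.\ Soc., Providence, 1998.

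\bibitem{DH} M.~Dindo\v{s} and S.~Hwang, The Dirichlet boundary problem for second order parabolic operators satisfying a Carleson condition, \emph{Rev.\ Mat.\ Iberoam.} \textbf{34} (2018), 767--810.

\bibitem{DB} A.N.~Downes and K.~Borovkov, First passage densities and boundary crossing probabilities for diffusion processes, \emph{Methodol.\ Comput.\ Appl.\ Probab.} \textbf{10} (2008), 621--644.

\bibitem{Durbin} J.~Durbin, The first-passage density of a continuous Gaussian process to a general boundary, \emph{J.\ Appl.\ Probab.} \textbf{22} (1985), 99--122.

\bibitem{IM} K.~It\^o and H.P.~McKean, \emph{Diffusion Processes and their Sample Paths}, Springer, Berlin, 1965.

\bibitem{KW} R.~Kaufman and J.-M.~Wu, Singularity of parabolic measures, \emph{Compositio Math.} \textbf{40} (1980), 243--250.

\bibitem{Krylov} N.V.~Krylov, \emph{Controlled Diffusion Processes}, Springer, New York, 1980.

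\bibitem{Lee} J.~Lee, First passage time densities through H\"older curves, \emph{ALEA Lat.\ Am.\ J.\ Probab.\ Math.\ Stat.} \textbf{15} (2018), 837--849.

\bibitem{Lehmann} A.~Lehmann, Smoothness of first passage time distributions and a new integral equation for the first passage time density of continuous Markov processes, \emph{Adv.\ Appl.\ Probab.} \textbf{34} (2002), 869--887.

\bibitem{LM} J.L.~Lewis and M.A.M.~Murray, The method of layer potentials for the heat equation in time-varying domains, \emph{Mem.\ Amer.\ Math.\ Soc.} \textbf{114} (1995), no.~545.

\bibitem{LS} J.L.~Lewis and J.~Silver, Parabolic measure and the Dirichlet problem for the heat equation in two dimensions, \emph{Indiana Univ.\ Math.\ J.} \textbf{37} (1988), 801--839.

\bibitem{Osk} K.I.~Oskolkov, Approximation properties of summable functions on sets of full measure, \emph{Math.\ USSR Sb.} \textbf{32} (1977), 489--514.

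\bibitem{Pauwels} E.J.~Pauwels, Smooth first-passage densities for one-dimensional diffusions, \emph{J.\ Appl.\ Probab.} \textbf{24} (1987), 370--377.

\bibitem{Strassen} V.~Strassen, Almost sure behavior of sums of independent random variables and martingales, \emph{Proc.\ Fifth Berkeley Symp.\ Math.\ Statist.\ Probab.}, Vol.~II, Part~1 (1967), 315--343.

\end{thebibliography}

\end{document}
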